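\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\cf}{{\rm cf}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Min}{{\rm Min}}
\newcommand{\Gal}{{\rm Gal}^-}
\newcommand{\bi}{{\bf i}}
\newcommand{\then}{{\underline{then}}}
\newcommand{\stage}[1]{\medskip\par\noindent\underline{#1}:\ }

\title[The Erd\H{o}s-Rado arrow for singular cardinals]
{The Erd\H{o}s-Rado arrow for singular cardinals:\\
weaker hypotheses and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\aleph_0<\kappa=\cf(\lambda)<\lambda$. We prove that if
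$\cf({}^\kappa\omega,\le)<\lambda$ then
$\lambda\rightarrow(\lambda,\omega+1)^2$, and that no $\kappa$-c.c.\
forcing changes this. We also prove that for every such $\lambda$ the
relation can fail with $2^\kappa=\lambda^+$, and that it can fail with
$\kappa$ supercompact.
\end{abstract}

\maketitle

\section{introduction}

Every regular uncountable $\mu$ satisfies
$\mu\rightarrow(\mu,\omega+1)^2$; this is the
Erd\H{o}s-Dushnik-Miller theorem, Theorem 11.3 of \cite{EHMR}.
Cardinals of countable cofinality do not satisfy it.
Question 11.4 of \cite{EHMR} concerns the remaining cardinals.
So, throughout the paper, $\aleph_0<\kappa=\cf(\lambda)<\lambda$,
and the relation under discussion is
$$
(1)\ \ \lambda\rightarrow(\lambda,\ \omega+1)^2.
$$

For strong limit $\lambda$, (1) follows by canonization.
Shelah and Stanley \cite{ShSt:419} derived it from $2^\kappa<\lambda$
and the existence of a nice filter on $\kappa$. They also showed that
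if $\lambda$ is strong limit then (1) survives the addition of Cohen
subsets to a cardinal $\sigma=\sigma^{<\sigma}<\lambda$ other than
$\kappa$. Shelah \cite{Sh:881} proved that $2^\kappa<\lambda$ alone
suffices. Benhamou, Garti and Poveda \cite{BGP} replaced this inequality
by an instance of Galvin's property.

On the negative side, Shelah and Stanley \cite{ShSt:87} forced a failure
of the stronger relation $\lambda\rightarrow(\lambda,\omega_1)^2$ at
$\lambda=\aleph_{\mathfrak c^+}$. In \cite{ShSt:419} they announced that,
after adding at least $\lambda$ Cohen subsets of $\kappa$ to $L$,
(1) holds exactly when $\kappa$ is weakly compact in $L$. They also
announced the consistency of
$2^{\aleph_0}\not\rightarrow(2^{\aleph_0},\omega+1)^2$.
We know of no published proof of these announcements, and in \cite{BGP}
the consistency of the failure of (1) is put forward as a belief.

Here we weaken the hypothesis of \cite{Sh:881}, strengthen its
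conclusion, and show that for no $\kappa$ can the hypothesis be dropped.
For a filter $D$ on $\kappa$, let $\Gal(D,\lambda)$ say:
whenever $Y_\xi\in D$ for $\xi<\lambda$, there is an unbounded
$S\subseteq\kappa$ such that $S\setminus Y_\xi$ is bounded for $\lambda$
many $\xi$.

\begin{theorem}
\label{0.1}
If one of the following holds in $V$, \then\
$\lambda\rightarrow(\lambda,\omega+1)^2$ holds in $V$ and in every
$\kappa$-c.c.\ forcing extension of $V$.
\begin{enumerate}
\item[(a)] There is a family $\mathcal R$ of fewer than $\lambda$
unbounded subsets of $\kappa$ such that every $g:\kappa\rightarrow\omega$
is bounded on some member of $\mathcal R$.
This holds if $\cf({}^\kappa\omega,\le)<\lambda$, so in particular if
$2^\kappa<\lambda$.
\item[(b)] $\Gal(D,\lambda)$ holds for every normal filter $D$ on $\kappa$.
\item[(c)] There is a precipitous ideal $I$ on $\kappa$, with dual
filter $D$, such that $\Gal(D+T,\lambda)$ holds for every $I$-positive $T$.
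\end{enumerate}
\end{theorem}

Here $D+T$ is the filter generated by $D\cup\{T\}$. For the second
sentence of (a), take for each member of a cofinal subset of
${}^\kappa\omega$ an unbounded set on which it is constant.
Clause (a) also holds if some uniform $\aleph_1$-complete ultrafilter on
$\kappa$ has a base of size $<\lambda$, which by \cite{BFFM} is compatible
with $2^\kappa>\lambda$. Clauses (b) and (c) follow the idea of
\cite{BGP}. For normal $D$, a diagonal intersection gives
$\Gal(D,\lambda)$ from Galvin's property in the following form:
for unboundedly many $\mu<\lambda$, any $\mu$ members of $D$ include $\mu$
members whose intersection is in $D$.

The preservation statement gives new cases without large cardinals.
For example,
$\aleph_{\omega_1}\rightarrow(\aleph_{\omega_1},\omega+1)^2$ holds in
every c.c.c.\ extension of a model of GCH, including the usual models of
${\rm MA}+2^{\aleph_0}>\aleph_{\omega_1}$. One cannot replace $\omega+1$
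by $\omega+2$, since by a theorem of Todor\v{c}evi\'c some c.c.c.\ forcing
destroys $\lambda\rightarrow(\lambda,\omega+2)^2$; see Theorem 5 of
\cite{Ko}.

\begin{theorem}
\label{0.2}
If $\kappa^{<\kappa}=\kappa$, \then\ some $\kappa$-directed closed,
$\kappa^+$-c.c.\ forcing notion forces
$\lambda\not\rightarrow(\lambda,\omega+1)^2$.
If GCH holds in the ground model, it also forces $2^\kappa=\lambda^+$.
\end{theorem}

As $2^\kappa\ne\lambda$ by K\"onig's lemma, $\lambda^+$ is the least value
of $2^\kappa$ not covered by \cite{Sh:881}. So Question 11.4 has a
negative answer at every $\lambda$. This includes the case of weakly
compact $\kappa$, where the theorem announced in \cite{ShSt:419} gives the
positive relation. If $\kappa$ is indestructibly supercompact \cite{La},
it remains supercompact in our extension.

The third theorem shows that some hypothesis of Galvin's type is necessary
in Theorem \ref{0.1}. Let $\mathcal D_\kappa$ be the club filter on
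$\kappa$.

\begin{theorem}
\label{0.3}
In the following list, {\rm (A)} implies {\rm (B)} and {\rm (B)} implies
{\rm (C)}.
\begin{enumerate}
\item[(A)] $\lambda\rightarrow(\lambda,\omega+1)^2$ holds in every
$\kappa$-c.c.\ extension.
\item[(B)] $\lambda\rightarrow(\lambda,\omega+1)^2$ holds in every
c.c.c.\ extension.
\item[(C)] $\Gal(\mathcal D_\kappa,\lambda)$.
\end{enumerate}
If the non-stationary ideal on $\kappa$, restricted to some stationary
set, is precipitous, \then\ all three are equivalent. In that case each of
$\mathfrak d_\kappa<\lambda$ and $\mathfrak b_\kappa>\lambda$ implies them.
\end{theorem}

We do not know whether (C) implies (A) in ZFC, or whether
$\mathfrak d_\kappa<\lambda$ alone implies (1).

The proofs go through two principles about ordinal functions.

\begin{definition}
\label{0.4}
For $f,g\in{}^\kappa\Ord$ and $S\subseteq\kappa$, write $f\le^*_S g$ if
$\{j\in S:g(j)<f(j)\}$ is bounded in $\kappa$.
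\begin{enumerate}
\item $\Min(\lambda)$ says: for every family
$\langle f_u:u\in[\lambda]^{<\omega}\rangle$ in ${}^\kappa\Ord$ there are
$u$ and an unbounded $S\subseteq\kappa$ such that
$f_u\le^*_S f_{u\cup\{\xi\}}$ for $\lambda$ many $\xi<\lambda$.
\item $\Min_1(\lambda)$ says: for every family
$\langle f_\alpha:\alpha<\lambda\rangle$ in ${}^\kappa\Ord$ there are
$\gamma<\lambda$ and an unbounded $S\subseteq\kappa$ such that
$f_\gamma\le^*_S f_\alpha$ for $\lambda$ many $\alpha<\lambda$.
\end{enumerate}
\end{definition}

We shall prove in ZFC that
$$
\Min(\lambda)\Rightarrow{\rm (A)}\Rightarrow{\rm (B)}\Rightarrow
\Min_1(\lambda)\Rightarrow{\rm (C)}.
$$

Fix an increasing continuous sequence $\langle\lambda_i:i<\kappa\rangle$
of cardinals with limit $\lambda$, such that $\lambda_0>\kappa$ and each
$\lambda_{i+1}$ is a successor cardinal above $\lambda_i^+$.
Put $\Delta_i=[\lambda_i,\lambda_{i+1})$ and
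$\bi(\alpha)=\min\{i:\alpha<\lambda_{i+1}\}$.
The first colour in (1) is red and the second is green; a set is called
red or green if all its pairs are. Normal filters are proper and contain
the clubs. Precipitous ideals are $\kappa$-complete and contain the
bounded sets. In forcing, $p\le q$ means that $q$ is stronger, and $G$
denotes the generic filter. We need one standard fact.

\begin{claim}
\label{0.5}
Let $\mathbb P$ be $\kappa$-c.c., let $\mu\ge\kappa$ be regular, and let
$q_\epsilon\ge p$ for $\epsilon<\mu$. Then some $q\ge p$ forces that
$q_\epsilon\in G$ for $\mu$ many $\epsilon$.
\end{claim}

\begin{proof}
Otherwise $p$ forces that $\{\epsilon:q_\epsilon\in G\}$ is bounded in
$\mu$. By the chain condition, $p$ forces a fixed $\epsilon<\mu$ to be a
strict bound. This is absurd, as $q_\epsilon\ge p$.
\end{proof}

\section{The proof}

Theorem \ref{0.1} is the conjunction of Theorem \ref{1.1} and Claim
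\ref{1.2} below. The ranks in Stage B come from \cite{ShSt:419} and
\cite{Sh:881}. Those papers go on to minimize a rank modulo a filter;
we use a Kleene-Brouwer order instead.

\begin{theorem}
\label{1.1}
If $\Min(\lambda)$ holds and $\mathbb P$ is $\kappa$-c.c., \then\
$\mathbb P$ forces $\lambda\rightarrow(\lambda,\omega+1)^2$.
\end{theorem}

\begin{proof}
${}$

\stage{Stage A}
Assume not. Restricting $\mathbb P$ to the extensions of one condition,
we have a name $\dot c$ for which it is forced that
\begin{enumerate}
\item[$(*)_1$] $\dot c$ colours $[\lambda]^2$, no red set has cardinality
$\lambda$, and no green set has order type $\omega+1$.
\end{enumerate}
Recall that $\mathbb P$ preserves cardinals and cofinalities $\ge\kappa$.

\stage{Stage B}
In this stage we work in $V[G]$. For $\zeta\in\Delta_j$, let
$\mathcal T^\zeta$ be the family of finite $a\subseteq\lambda_j$ such that
$a\cup\{\zeta\}$ is green. By $(*)_1$ it contains no infinite strictly
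increasing chain. So for $a\in\mathcal T^\zeta$ we can define
$$
\rk^\zeta(a)=\sup\{\rk^\zeta(b)+1:a\subsetneq b\in\mathcal T^\zeta\},
$$
and $\rk^\zeta(a)<\lambda_j^+$ because $|\mathcal T^\zeta|\le\lambda_j$.
There is a red $B_j\subseteq\Delta_j$ of cardinality $\lambda_{j+1}$
such that
\begin{enumerate}
\item[$(*)_2$] each of the sets
$C_j(a,\rho)=\{\zeta\in B_j:a\in\mathcal T^\zeta,\ \rk^\zeta(a)=\rho\}$
is either empty or of cardinality $\lambda_{j+1}$.
\end{enumerate}
[Why? The Erd\H{o}s-Dushnik-Miller theorem for $\lambda_{j+1}$ gives a red
subset of $\Delta_j$ of that cardinality. There are at most
$\lambda_j^+<\lambda_{j+1}$ relevant pairs $(a,\rho)$. Delete all the
corresponding sets of cardinality $<\lambda_{j+1}$. By regularity, fewer
than $\lambda_{j+1}$ points are lost.]

Fix names for all these objects, and return to $V$.

\stage{Stage C}
By induction on the length of $t\in{}^{<\omega}\lambda$ we define
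$Z_t\subseteq\kappa$ and, for $j\in Z_t$, a condition $p^t_j$ and an
ordinal $\rho^t_j$, such that
\begin{enumerate}
\item[$(*)_3$] $p^t_j$ forces that
$\dot C^t_j:=\dot C_j(\Rang(t),\rho^t_j)$ is not empty.
\end{enumerate}
In particular $\Rang(t)\subseteq\lambda_j$ for $j\in Z_t$.

Let $Z_{\langle\rangle}=\kappa$. Suitable $p^{\langle\rangle}_j$ and
$\rho^{\langle\rangle}_j$ exist, as $\emptyset$ belongs to every
$\mathcal T^\zeta$. Next, put $j$ in $Z_{t\conc\langle\alpha\rangle}$ iff
$j\in Z_t$, $\alpha\in\lambda_j\setminus\Rang(t)$, and some extension of
$p^t_j$ forces that
$$
\Rang(t)\cup\{\alpha,\zeta\}\ \hbox{ is green for some }
\zeta\in\dot C^t_j.
$$
In this case let $p^{t\conc\langle\alpha\rangle}_j$ be such an extension
which also decides a witness $\zeta$ and the value of
$\rk^\zeta(\Rang(t)\cup\{\alpha\})$. Let
$\rho^{t\conc\langle\alpha\rangle}_j$ be that value. Then $(*)_3$ holds
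and $\rho^{t\conc\langle\alpha\rangle}_j<\rho^t_j$. Therefore
\begin{enumerate}
\item[$(*)_4$] for each $j<\kappa$, the set $T_j=\{t:j\in Z_t\}$ is a tree
with no infinite branch.
\end{enumerate}
So $T_j$ is well ordered by the Kleene-Brouwer order $\prec$. Here
$t\prec t'$ iff $t$ properly extends $t'$, or $t(m)<t'(m)$ at the first
place $m$ where both are defined and they differ.

For $i\in Z_t$, consider the set of $\alpha\in\Delta_i$ which some
extension of $p^t_i$ forces into $\dot C^t_i$. By $(*)_2$ and $(*)_3$ it
has cardinality $\lambda_{i+1}$. List it without repetitions as
$\langle\alpha^t_{i,\xi}:\xi<\lambda_{i+1}\rangle$.

For finite $u\subseteq\lambda$, let $T_j(u)$ consist of those $t\in T_j$
in which every entry $t(m)$ has the form $\alpha^{t\rest m}_{i,\xi}$ with
$i\in Z_{t\rest m}$ and $\xi\in u\cap\lambda_{i+1}$.
This set contains $\langle\rangle$, is closed under initial segments, and
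increases with $u$. Let $t_u(j)$ be its $\prec$-least element, and let
$f_u(j)$ be the order type of $\{t\in T_j:t\prec t_u(j)\}$.

\stage{Stage D}
Apply $\Min(\lambda)$ to the functions $f_u$. We get $u$, an unbounded
$S\subseteq\kappa$, a set $X\in[\lambda]^\lambda$, and ordinals
$\epsilon_\xi<\kappa$ for $\xi\in X$, such that
\begin{enumerate}
\item[$(*)_5$] if $\xi\in X$ and $j\in S\setminus\epsilon_\xi$, then no
member of $T_j(u\cup\{\xi\})$ is $\prec t_u(j)$.
\end{enumerate}
Shrinking $S$, assume that all $t_u(j)$ for $j\in S$ have the same length.
Let $t$ be of maximal length among the sequences which are initial
segments of $t_u(j)$ for unboundedly many $j\in S$. Shrink $S$ to the set
of these $j$. Now $t\in T_j(u)$ for all $j\in S$, so $S\subseteq Z_t$.
We have:
\begin{enumerate}
\item[$(*)_6$] for each $i<\kappa$ there is $b(i)<\kappa$ such that
$t\conc\langle\alpha\rangle\prec t_u(j)$ whenever $\alpha\in\Delta_i$ and
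$j\in S\setminus b(i)$.
\end{enumerate}
[Why? If $t_u(j)=t$ this is clear. Otherwise the entry of $t_u(j)$
following $t$ is some $\alpha^t_{i',\xi}$ with $\xi\in u$. Fewer than
$\kappa$ of these ordinals have $i'\le i$. By the maximality of $t$, each
of them follows $t$ in $t_u(j)$ for only boundedly many $j\in S$. So for
all large $j\in S$ the entry is at least $\lambda_{i+1}$.]

Consequently,
\begin{enumerate}
\item[$(*)_7$] if $i,j\in S$, $\xi\in X\cap\lambda_{i+1}$ and
$j\ge\max\{b(i),\epsilon_\xi\}$, then
$j\notin Z_{t\conc\langle\alpha^t_{i,\xi}\rangle}$.
\end{enumerate}
[Why? Otherwise $t\conc\langle\alpha^t_{i,\xi}\rangle$ belongs to
$T_j(u\cup\{\xi\})$, and $(*)_6$ contradicts $(*)_5$.]

\stage{Stage E}
For $\nu<\kappa$, the cardinal $\lambda_{\nu+1}$ is regular and larger
than $\kappa$. So there is $X_\nu\subseteq X$ of cardinality
$\lambda_{\nu+1}$, bounded in $\lambda$, on which $\epsilon_\xi$ has a
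constant value $\epsilon(\nu)$. By induction on $\nu$ choose $i_\nu\in S$
such that $X_\nu\subseteq\lambda_{i_\nu+1}$ and $i_\nu$ is above
$i_{\nu'}$, $b(i_{\nu'})$ and $\epsilon(\nu')$ for all $\nu'<\nu$.
Let $A_\nu=\{\alpha^t_{i_\nu,\xi}:\xi\in X_\nu\}$. By $(*)_7$,
\begin{enumerate}
\item[$(*)_8$] if $\nu'<\nu$ and $\alpha\in A_{\nu'}$, then
$i_\nu\notin Z_{t\conc\langle\alpha\rangle}$.
\end{enumerate}

Each member of $A_\nu$ is forced into $\dot C^t_{i_\nu}$ by some extension
of $p^t_{i_\nu}$. So by Claim \ref{0.5} there is $q_\nu\ge p^t_{i_\nu}$
forcing $|A_\nu\cap\dot C^t_{i_\nu}|=\lambda_{\nu+1}$.
By the same claim we may take a generic $G$ with $q_\nu\in G$ for
$\kappa$ many $\nu$. In $V[G]$ let
$$
H=\bigcup\{A_\nu\cap C^t_{i_\nu}:q_\nu\in G\}.
$$
This set has cardinality $\lambda$, and we show that it is red.

Each piece is contained in some $B_{i_\nu}$, so it is red. Now let
$\alpha,\zeta\in H$ come from the pieces with indices $\nu'<\nu$
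respectively. Then $\alpha\in\lambda_{i_\nu}\setminus\Rang(t)$, and both
$\Rang(t)\cup\{\alpha\}$ and $\Rang(t)\cup\{\zeta\}$ are green. If
$\{\alpha,\zeta\}$ were green, so would be
$\Rang(t)\cup\{\alpha,\zeta\}$. A member of $G$ extending $p^t_{i_\nu}$
would then witness $i_\nu\in Z_{t\conc\langle\alpha\rangle}$, against
$(*)_8$. So $H$ is red, contradicting $(*)_1$.
\end{proof}

\begin{claim}
\label{1.2}
Each of the clauses {\rm (a), (b), (c)} of Theorem \ref{0.1} implies
$\Min(\lambda)$.
\end{claim}

\begin{proof}
Let $\langle f_u:u\in[\lambda]^{<\omega}\rangle$ be given.

\stage{Case (a)}
Put $X(u,S)=\{\xi<\lambda:f_u\le^*_S f_{u\cup\{\xi\}}\}$, and suppose that
$|X(u,S)|<\lambda$ for every $u$ and every unbounded $S$.
We define $u_s\in[\lambda]^{<\omega}$ and $P_s\subseteq\kappa$ for
$s\in{}^{<\omega}\kappa$, starting from $u_{\langle\rangle}=\emptyset$ and
$P_{\langle\rangle}=\kappa$. Given $u_s$, $P_s$ and $i<\kappa$, the set
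$$
\bigcup\{X(u_s,R\cap P_s):R\in\mathcal R,\
|X(u_s,R\cap P_s)|\le\lambda_i\}
$$
has cardinality at most $|\mathcal R|\cdot\lambda_i<\lambda$. Choose
$\xi_{s,i}<\lambda$ outside it, and let
$u_{s\conc\langle i\rangle}=u_s\cup\{\xi_{s,i}\}$.
Let $P_{s\conc\langle i\rangle}$ be the set of $j\in P_s$ for which $i$ is
the least ordinal satisfying
$f_{u_{s\conc\langle i\rangle}}(j)<f_{u_s}(j)$.

For each $j$ the set $\{s:j\in P_s\}$ is a chain. It is finite, because
$f_{u_s}(j)$ decreases along it. Let $g(j)$ be its size, and take
$R\in\mathcal R$ on which $g$ is bounded. Then $R\cap P_s=\emptyset$ for
all sufficiently long $s$. So we can fix $s$ of maximal length such that
$S=R\cap P_s$ is unbounded. For every $i<\kappa$,
$$
\{j\in S:f_{u_s\cup\{\xi_{s,i}\}}(j)<f_{u_s}(j)\}\subseteq
\bigcup_{i'\le i}(R\cap P_{s\conc\langle i'\rangle}),
$$
and the right side is bounded. Thus $\xi_{s,i}\in X(u_s,S)$ for every $i$.
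Once $\lambda_i\ge|X(u_s,S)|$, this contradicts the choice of $\xi_{s,i}$.

\medskip
For the other two cases, let
$Y_{u,\xi}=\{j:f_u(j)\le f_{u\cup\{\xi\}}(j)\}$. It is enough to find $u$
and a filter with the property $\Gal$ which contains $Y_{u,\xi}$ for all
$\xi<\lambda$.

\stage{Case (b)}
We give a direct argument in place of the rank argument of \cite{Sh:881}.
Suppose that for no $u$ do the sets $Y_{u,\xi}$, $\xi<\lambda$, all lie in
one normal filter. Then for each $u$ some diagonal intersection of
$\kappa$ of them is non-stationary. That is, there are a club $E_u$ and
ordinals $\xi(u,i)$ for $i<\kappa$ such that
$$
j\in E_u\ \Rightarrow\ (\exists i<j)\
f_{u\cup\{\xi(u,i)\}}(j)<f_u(j).
$$
Let $u_{\langle\rangle}=\emptyset$ and
$u_{s\conc\langle i\rangle}=u_s\cup\{\xi(u_s,i)\}$.
For a club of $j<\kappa$ we have $j\in E_{u_s}$ for all
$s\in{}^{<\omega}j$. For such $j$, repeated use of the displayed
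implication produces an infinite decreasing sequence of ordinals, which is
impossible.

\stage{Case (c)}
Force with the $I$-positive sets. The generic ultrapower is well founded,
so one of the classes $[f_u]$ is least. Fix $u$ and an $I$-positive $T$
which forces that $[f_u]$ is least. Then $T\setminus Y_{u,\xi}\in I$ for
every $\xi$, as otherwise this set would force
$[f_{u\cup\{\xi\}}]<[f_u]$. So the filter $D+T$ is as required.
\end{proof}

\section{The counterexamples}

We force the green pairs. To exclude green sets of order type $\omega+1$
we use the fact that a product of two well orders has no infinite
antichain.

\begin{definition}
\label{2.1}
Let $\bar f=\langle f_\alpha:\alpha<\lambda\rangle$ be a family in
${}^\kappa\Ord$, and let $\theta\in\{\aleph_0,\kappa\}$ satisfy
$\theta^{<\theta}=\theta$. A condition in $\mathbb Q(\bar f,\theta)$ is a
pair $p=(w^p,\ell^p)$ such that:
\begin{enumerate}
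\item $w^p\in[\lambda]^{<\theta}$;
\item $\ell^p$ is a function into $\theta$ whose domain, the set of
\emph{edges} of $p$, consists of pairs $\{\alpha,\zeta\}\subseteq w^p$
with $\bi(\alpha)\ne\bi(\zeta)$;
\item if $\gamma<\alpha<\zeta$ form a triangle of edges and
$j=\bi(\zeta)$, then
$$
(f_\gamma(j),\ \ell^p\{\gamma,\zeta\})\quad\hbox{and}\quad
(f_\alpha(j),\ \ell^p\{\alpha,\zeta\})
$$
are incomparable in the coordinatewise order of $\Ord\times\theta$.
\end{enumerate}
For $r\subseteq w^p$, let $p\rest r$ be the condition
$(r,\ell^p\rest[r]^2)$. Let $p\le q$ iff $w^p\subseteq w^q$ and
$q\rest w^p=p$. In the extension, a pair is coloured green if it is an
edge of a member of $G$, and red otherwise.
\end{definition}

Any ordinal below $\lambda$ can be added to a condition as an isolated
vertex.

\begin{claim}
\label{2.2}
Let $\mathbb Q=\mathbb Q(\bar f,\theta)$.
\begin{enumerate}
\item $\mathbb Q$ is $\theta$-directed closed and $\theta^+$-c.c., and
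$|\mathbb Q|=\lambda^{<\theta}$.
\item $\mathbb Q$ forces that no green set has order type $\omega+1$.
\item Suppose that $p,q\in\mathbb Q$, $r=w^p\cap w^q$ and
$p\rest r=q\rest r$. Let $\alpha\in w^p\setminus r$,
$\zeta\in w^q\setminus r$ and $j=\bi(\zeta)$. Assume that
$\bi(\beta)<j$ for all $\beta\in r\cup\{\alpha\}$, and that
$f_\alpha(j)<f_\gamma(j)$ for all $\gamma\in r$.
Then $\{\alpha,\zeta\}$ is an edge of some common extension of $p$ and $q$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The cardinality is clear, and the union of a directed set of fewer
than $\theta$ conditions is a condition. If $p$ and $q$ agree on
$w^p\cap w^q$, their union is a common extension, since each of its
triangles is a triangle of $p$ or of $q$. The chain condition now follows
from the $\Delta$-system lemma, as a given root carries at most $\theta$
conditions.

(2) Suppose that $\zeta$ is the last element of a green set of order type
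$\omega+1$. By clause (3) of Definition \ref{2.1}, the other elements give
an infinite antichain in $\Ord\times\theta$. Its first coordinates are
distinct, so it contains an $\omega$-sequence along which they increase.
The second coordinates strictly decrease along that sequence, which is
impossible.

(3) Take the union of $p$ and $q$ and add the edge $\{\alpha,\zeta\}$.
Give it a label in $\theta$ larger than all the labels
$\ell^q\{\gamma,\zeta\}$ with $\gamma\in r$. A new triangle has the form
$\{\gamma,\alpha,\zeta\}$. Here $\gamma\in w^p$, as it is joined to
$\alpha$, and $\gamma\in w^q$, as it is joined to $\zeta$. So
$\gamma\in r$, and $\zeta$ is the largest vertex of the triangle. The pair
attached to $\alpha$ has a smaller first coordinate and a larger second
coordinate than the pair attached to $\gamma$. So we have a condition, and
it extends $p$ and $q$.
\end{proof}

For $\gamma<\lambda$ and $S\subseteq\kappa$, let
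$X(\gamma,S)=\{\alpha<\lambda:f_\gamma\le^*_S f_\alpha\}$.

\begin{theorem}
\label{2.3}
$\mathbb Q(\bar f,\theta)$ forces
$\lambda\not\rightarrow(\lambda,\omega+1)^2$ in each of the following
cases.
\begin{enumerate}
\item[1.] $\theta=\aleph_0$, and $|X(\gamma,S)|<\lambda$ for every
$\gamma$ and every unbounded $S$.
\item[2.] $\theta=\kappa=\kappa^{<\kappa}$, and $|X(\gamma,S)|\le\kappa$
for every $\gamma$ and every unbounded $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Claim \ref{2.2}, cardinals and cofinalities are preserved and there is
no green set of order type $\omega+1$. Suppose that $p^*$ forces that
$\dot H$ is a red set of cardinality $\lambda$. We may assume
$w^{p^*}\ne\emptyset$. Say that $p$ \emph{captures} $\alpha$ if
$p\ge p^*$, $\alpha\in w^p$ and $p$ forces $\alpha\in\dot H$. The
extensions of any $p\ge p^*$ capture $\lambda$ many ordinals altogether.

\stage{Case 1}
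For $\nu<\kappa$ choose $q_\nu$ capturing some $\zeta_\nu$, with the
ordinals $j_\nu=\bi(\zeta_\nu)$ strictly increasing. Passing to a
subsequence of length $\kappa$, we may assume:
\begin{enumerate}
\item[$(\alpha)$] the sets $w^{q_\nu}$ form a $\Delta$-system with root
$r$, and $q_\nu\rest r$ is a fixed condition $p_0$; note that
$p_0\ge p^*$;
\item[$(\beta)$] $\bi(\beta)<j_0$ for all $\beta\in r$;
\item[$(\gamma)$] there is $\gamma\in r$ such that
$f_\gamma(j_\nu)=\min\{f_\beta(j_\nu):\beta\in r\}$ for all $\nu$.
\end{enumerate}
Let $S=\{j_\nu:\nu<\kappa\}$. As $|X(\gamma,S)|<\lambda$, some $p\ge p_0$
captures an ordinal $\alpha\notin r\cup X(\gamma,S)$. Then
$f_\alpha(j_\nu)<f_\gamma(j_\nu)$ for unboundedly many $\nu$. Since $w^p$
is finite, one of these $\nu$ also satisfies $j_\nu>\bi(\alpha)$ and
$w^p\cap w^{q_\nu}=r$.

By Claim \ref{2.2}(3), a common extension of $p$ and $q_\nu$ makes
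$\{\alpha,\zeta_\nu\}$ green. But it forces both ordinals into $\dot H$,
a contradiction.

\stage{Case 2}
This time we choose the $\Delta$-system on the side of $\alpha$. Take
$A\subseteq\lambda$ of cardinality $\kappa^+$ and conditions $p_\alpha$
capturing $\alpha$, for $\alpha\in A$. As $\kappa^{<\kappa}=\kappa$, we may
assume that the sets $w^{p_\alpha}$ form a $\Delta$-system with root $r$,
that $A\cap r=\emptyset$, and that $p_\alpha\rest r$ is a fixed condition
$p_0$. Again $p_0\ge p^*$.

For $\nu<\kappa$ choose $q_\nu\ge p_0$ capturing some $\zeta_\nu$, with
the ordinals $j_\nu=\bi(\zeta_\nu)$ strictly increasing. Since
$|r|<\kappa$, we can pass to a subsequence for which $(\beta)$ and
$(\gamma)$ hold. Let $S=\{j_\nu:\nu<\kappa\}$.

Both $X(\gamma,S)$ and $\bigcup_{\nu<\kappa}w^{q_\nu}$ have cardinality at
most $\kappa$. So there is $\alpha\in A\setminus X(\gamma,S)$ such that
$w^{p_\alpha}\cap w^{q_\nu}=r$ for every $\nu$. Choose $\nu$ with
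$j_\nu>\bi(\alpha)$ and $f_\alpha(j_\nu)<f_\gamma(j_\nu)$. Claim
\ref{2.2}(3), applied to $p_\alpha$ and $q_\nu$, gives the same
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0.2}]
First add $\lambda$ Cohen subsets
$\langle A_\alpha:\alpha<\lambda\rangle$ of $\kappa$, with conditions of
size $<\kappa$, and let $f_\alpha(j)=\sup(A_\alpha\cap j)$. In the
extension $\kappa^{<\kappa}=\kappa$ still holds, and
\begin{enumerate}
\item[$(*)$] $|X(\gamma,S)|\le\kappa$ for every $\gamma<\lambda$ and every
unbounded $S\subseteq\kappa$.
\end{enumerate}
[Why? By the chain condition there is $J\in V$, with
$\gamma\in J\subseteq\lambda$ and $|J|\le\kappa$, such that
$S\in V[\langle A_\beta:\beta\in J\rangle]$. For $\alpha\notin J$, the set
$A_\alpha$ is Cohen generic over this model. Consider a condition in
${}^\epsilon2$, where $\epsilon<\kappa$. As $A_\gamma$ is unbounded, there
are arbitrarily large $j\in S$ with $f_\gamma(j)>\epsilon$. Extending the
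condition by zeros up to such a $j$ forces
$f_\alpha(j)\le\epsilon<f_\gamma(j)$. So $\alpha\notin X(\gamma,S)$.]

Now force with $\mathbb Q(\bar f,\kappa)$ and apply Case 2 of Theorem
\ref{2.3}. Both steps are $\kappa$-directed closed and $\kappa^+$-c.c., so
their composition is too. If GCH holds in $V$, then each step has
cardinality $\lambda^{<\kappa}=\lambda$, and counting names gives
$2^\kappa\le(\lambda^\kappa)^V=\lambda^+$ in the final model. There
$2^\kappa\ge\lambda$ as well, so $2^\kappa=\lambda^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0.3}]
Clearly (A) implies (B). By Case 1 of Theorem \ref{2.3}, (B) implies
$\Min_1(\lambda)$.

Assume $\Min_1(\lambda)$, and let $E_\alpha$ be a club of $\kappa$ for
each $\alpha<\lambda$. Put $f_\alpha(j)=\sup(E_\alpha\cap j)$, and take
$\gamma$ and an unbounded $S$ with $|X(\gamma,S)|=\lambda$. The set
$$
E=\{\delta<\kappa:\delta\hbox{ is a limit ordinal and }
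(\forall\beta<\delta)(\exists j\in S\cap\delta)\ f_\gamma(j)>\beta\}
$$
is a club. Let $\alpha\in X(\gamma,S)$, say $f_\gamma\le f_\alpha$ on
$S\setminus\epsilon$. If $\delta\in E$ and $\epsilon\le\beta<\delta$, there
is $j\in S\cap\delta$ with $j\ge f_\gamma(j)>\beta$. Then
$f_\alpha(j)>\beta$, so $E_\alpha$ meets the interval $(\beta,\delta)$.
Hence every $\delta\in E$ above $\epsilon$ belongs to $E_\alpha$. This
proves (C).

Next assume (C), and that the non-stationary ideal restricted to $T_0$ is
precipitous. Let $T\subseteq T_0$ be stationary. If an unbounded set is
almost contained in each of $\lambda$ many clubs, then so is the club $E$
of its limit points, and so is the unbounded set $E\cap T$. Thus
$\Gal(\mathcal D_\kappa+T,\lambda)$ holds, and clause (c) of Theorem
\ref{0.1} gives (A).

Finally, if $\mathfrak b_\kappa>\lambda$, then any $\lambda$ clubs almost
contain a single club, so (C) holds. If $\mathfrak d_\kappa<\lambda$, then
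$\mathcal D_\kappa$ has a base of size $<\lambda$. Given $\lambda$ clubs
and $i<\kappa$, some member of the base is then contained in $\lambda_i$
of them. The diagonal intersection of these members witnesses (C).
\end{proof}

The second statement announced in \cite{ShSt:419} also follows.

\begin{corollary}
\label{2.4}
If ZFC is consistent, then so is ZFC together with
$2^{\aleph_0}=\aleph_{\omega_1}$ and
$2^{\aleph_0}\not\rightarrow(2^{\aleph_0},\omega+1)^2$.
\end{corollary}

\begin{proof}
Start from GCH, with $\kappa=\aleph_1$ and $\lambda=\aleph_{\omega_1}$.
Add $\lambda$ Cohen subsets of $\kappa$ and define $\bar f$ as in the proof
of Theorem \ref{0.2}. Then $(*)$ holds and $\lambda^{\aleph_0}=\lambda$.
Now force with $\mathbb Q(\bar f,\aleph_0)$. By Case 1 of Theorem
\ref{2.3}, $\lambda\not\rightarrow(\lambda,\omega+1)^2$ in the extension.

This forcing is c.c.c.\ of cardinality $\lambda$, so
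$2^{\aleph_0}\le\lambda$. Given a condition and
$\zeta\in[\lambda_1,\lambda)$, we can add a new vertex $n<\omega$ joined
to $\zeta$ only, as this creates no triangle. By density, the sets
$\{n<\omega:\{n,\zeta\}\hbox{ is green}\}$ for
$\zeta\in[\lambda_1,\lambda)$ are therefore pairwise distinct. So
$2^{\aleph_0}=\lambda$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGP}
T. Benhamou, S. Garti and A. Poveda,
\emph{Galvin's property at large cardinals and an application to partition
calculus}, Israel J. Math. \textbf{269} (2025), 143--184.

\bibitem{BFFM}
A. D. Brooke-Taylor, V. Fischer, S. D. Friedman and D. C. Montoya,
\emph{Cardinal characteristics at $\kappa$ in a small
$\mathfrak u(\kappa)$ model}, Ann. Pure Appl. Logic \textbf{168} (2017),
37--49.

\bibitem{EHMR}
P. Erd\H{o}s, A. Hajnal, A. M\'at\'e and R. Rado,
\emph{Combinatorial set theory: partition relations for cardinals},
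North-Holland, Amsterdam, 1984.

\bibitem{Ko}
P. Komj\'ath,
\emph{Some remarks on the partition calculus of ordinals},
J. Symbolic Logic \textbf{64} (1999), 436--442.

\bibitem{La}
R. Laver,
\emph{Making the supercompactness of $\kappa$ indestructible under
$\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978),
385--388.

\bibitem{Sh:881}
S. Shelah,
\emph{The Erd\H{o}s-Rado arrow for singular cardinals},
Canad. Math. Bull. \textbf{52} (2009), 127--131.

\bibitem{ShSt:87}
S. Shelah and L. J. Stanley,
\emph{A theorem and some consistency results in partition calculus},
Ann. Pure Appl. Logic \textbf{36} (1987), 119--152.

\bibitem{ShSt:419}
S. Shelah and L. J. Stanley,
\emph{Filters, Cohen sets and consistent extensions of the
Erd\H{o}s-Dushnik-Miller theorem}, J. Symbolic Logic \textbf{65} (2000),
259--271.

\end{thebibliography}

\end{document}
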